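# Sparsifying random-walk polynomials with one telescoping sum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Cheng, Liu, Peng and Teng showed that a random-walk matrix polynomial of degree $d$ can be spectrally sparsified to $O(n\log n/\epsilon^2)$ nonzeros in time $O(d^2m\log^2 n/\epsilon^2)$. We give a simpler proof. It reduces the problem to ordinary graph sparsification by a telescoping sum of squares, Cauchy–Schwarz and the matrix Chernoff bound. The reduction uses no effective resistances and no comparison between different powers of the walk, and it has no odd and even cases.

## 1. Introduction

Let $G$ be a weighted undirected graph with $n\ge2$ vertices, none isolated, and $m$ edges. Let $A$ be its adjacency matrix, $D$ the diagonal matrix of degrees $D_u=\sum_v A_{uv}$, and $P=D^{-1}A$. For nonnegative $\alpha_1,\dots,\alpha_d$ summing to $1$, put
$$L_r=D-DP^r,\qquad L_\alpha=\sum_{r=1}^d\alpha_rL_r=D-\sum_{r=1}^d\alpha_rD(D^{-1}A)^r .$$
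We write $X\preceq Y$ if $Y-X$ is positive semidefinite. Arithmetic has unit cost. "With high probability" means with probability at least $1-n^{-c}$, for any constant $c$ fixed in advance.

We prove the main theorem of [1], which is Theorem 1.4 there.

**Theorem 1.** *Given $G$, $\alpha$ and $0<\epsilon\le1$, one can construct in time $O(d^2m\log^2n/\epsilon^2)$, with high probability, a Laplacian $\tilde L=D-\tilde A$ with $O(n\log n/\epsilon^2)$ nonzeros such that*
$$\tilde L\preceq L_\alpha\preceq(1+\epsilon)\tilde L .$$

### Previous work

The case $d=1$ is ordinary spectral sparsification [2, 3]. Peng and Spielman [4] treated the two-step walk.

The proof in [1] samples walks according to upper bounds on effective resistances. It has four steps.

1. Diagonalize the walk to show that $L_r\succeq L_1/2$ for odd $r$ and $L_r\succeq L_2$ for even $r$.
2. Decompose $L_2$ into weighted cliques and compute their effective resistances.
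3. Combine these bounds using the triangle inequality for effective resistance.
4. Normalize and sample the resulting distribution on walks, treating the odd and even parts of the polynomial separately.

Jindal, Kolev, Peng and Sawlani [5] sparsify the monomial $L_d$ in time $O(m+d^2n\log^4n/\epsilon^2)$, up to $\log\log n$ factors. They keep this outline and replace step 2 by a resistance identity for the bipartite double cover. These two are the simplest arguments I know of.

Longer arguments based on repeated squaring handle monomials of high degree. See [1] for even degrees, [6] for all degrees and [7] for directed graphs. We do not reprove those results.

### What is new

Lemma 3 below compares a walk of length $r$ directly with $L_r$, and its short proof replaces steps 1–3. Step 4 is replaced by a single sampling loop, in which each walk contributes to many powers at once. The proof does not need reversibility, so it also applies to symmetrized polynomials of Eulerian digraphs.

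Growing a walk in both directions from an edge, and weighting it by the inverse of its series resistance, are ideas from [1]. Identity (2) is the law of total variance, which is familiar from the study of mixing times [8]. The telescoping sum is the Doob martingale of the reversed walk.

### Standard tools

Like [1], we use matrix concentration and finish by sparsifying an explicit graph.

**Matrix Chernoff bound** (Tropp [9, Theorem 1.1], after normalizing on the range of $L$). *Let $Y_j$ be finitely many independent random positive semidefinite $n\times n$ matrices. Let $L=\sum_j\mathbb E Y_j$, and suppose that $Y_j\preceq\beta L$ always. For $0<\delta\le1$, with probability at least $1-2ne^{-\delta^2/(3\beta)}$,*
$$(1-\delta)L\preceq\sum_jY_j\preceq(1+\delta)L .$$

**Proposition 2** (ordinary sparsification). *Let $H$ be a weighted multigraph with $n$ vertices and at most $M$ edges, where $M\ge n$, and let $0<\delta\le1$. In time $O(M\log n)$ one can find, with high probability, a graph $H'$ with $O(n\log n/\delta^2)$ edges whose Laplacian satisfies $(1-\delta)L_H\preceq L_{H'}\preceq(1+\delta)L_H$.*

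The proof in [1] uses this same bound of $O(\log n)$ time per edge, citing [2, 3]. Those algorithms are slower than this, and the later bounds I know carry $\log\log n$ factors or additive terms [5, 10, 11]. The appendix therefore derives Proposition 2 from a published resistance estimator. It concerns only explicit graphs, and it serves equally to justify the last step of [1].

## 2. The walk inequality

For a walk $p=(u_0,\dots,u_r)$ in $G$, of length $|p|=r\ge1$, define
$$w(p)=\frac{\prod_{i=1}^{r}A_{u_{i-1}u_i}}{\prod_{i=1}^{r-1}D_{u_i}},\qquad \ell(p)=\sum_{i=1}^r\frac1{A_{u_{i-1}u_i}},\qquad \chi_p=\mathbf 1_{u_0}-\mathbf 1_{u_r}.$$
The matrix $DP^r$ is symmetric and has row sums $D_u$. Its $(u,v)$ entry is the sum of $w(p)$ over the walks of length $r$ from $u$ to $v$. Hence $L_r$ is a Laplacian:
$$L_r=\frac12\sum_{|p|=r}w(p)\,\chi_p\chi_p^\top. \tag{1}$$

**Lemma 3.** *Every walk $p$ of length $r$ satisfies $\chi_p\chi_p^\top\preceq4\,\ell(p)\,L_r$.*

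*Proof.* Write $\|g\|^2=g^\top Dg$. Since $\sum_uA_{uv}g(u)=D_v\,(Pg)(v)$, expanding the square gives
$$\sum_{u,v}A_{uv}\bigl(g(u)-(Pg)(v)\bigr)^2=\|g\|^2-\|Pg\|^2. \tag{2}$$

Fix a vector $x$ and let $g_i=P^ix$. Then $x(u_0)-x(u_r)=\Delta_1+\dots+\Delta_{r+1}$, where
$$\Delta_i=g_{i-1}(u_{i-1})-g_i(u_i)\quad(1\le i\le r),\qquad \Delta_{r+1}=g_r(u_r)-x(u_r).$$
Keeping a single term of (2) gives $A_{u_{i-1}u_i}\Delta_i^2\le\|g_{i-1}\|^2-\|g_i\|^2$. Also $D_{u_r}\Delta_{r+1}^2\le\|g_r-x\|^2$. The sum of these bounds telescopes:
$$\sum_{i=1}^rA_{u_{i-1}u_i}\Delta_i^2+D_{u_r}\Delta_{r+1}^2\;\le\;\|x\|^2-\|g_r\|^2+\|g_r-x\|^2\;=\;2\,x^\top L_rx .$$
By Cauchy–Schwarz,
$$\bigl(x(u_0)-x(u_r)\bigr)^2\le\Bigl(\ell(p)+\frac1{D_{u_r}}\Bigr)\cdot2\,x^\top L_rx .$$
Finally, $1/D_{u_r}\le1/A_{u_{r-1}u_r}\le\ell(p)$. ∎

## 3. Proof of Theorem 1

Let $\delta=\epsilon/8$ and $T=\lceil C\delta^{-2}\log n\rceil$, where $C$ is a large constant. Start with an empty graph $H$ on the vertices of $G$. For every ordered pair $(a,b)$ with $A_{ab}>0$ and every $i\in\{1,\dots,d\}$, run the following trial $T$ times. All trials are independent.

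> Set $(u_{i-1},u_i)=(a,b)$. Complete this to a walk $(u_0,\dots,u_d)$ by running two independent random walks, one of $i-1$ steps from $a$ and one of $d-i$ steps from $b$.
>
> For each prefix $p=(u_0,\dots,u_r)$ with $i\le r\le d$, add to $H$ an edge $u_0u_r$ of weight $\alpha_r/(2T\ell(p))$.

Loops and edges of weight zero are discarded.

**The mean is $L_\alpha$.** Fix a walk $p=(u_0,\dots,u_r)$ with $r\le d$. For each $i\le r$, there are $T$ trials that start from its $i$-th edge in position $i$. Each of them produces the prefix $p$ with probability
$$\prod_{j=1}^{i-1}\frac{A_{u_{j-1}u_j}}{D_{u_j}}\prod_{j=i+1}^{r}\frac{A_{u_{j-1}u_j}}{D_{u_{j-1}}}=\frac{w(p)}{A_{u_{i-1}u_i}} .$$
Summing over $i$, the walk $p$ is used $Tw(p)\ell(p)$ times in expectation. It therefore contributes expected weight $\alpha_rw(p)/2$. By (1), $\mathbb E L_H=L_\alpha$.

**Each trial is small.** By Lemma 3, the edge added for a prefix of length $r$ has Laplacian at most $(2/T)\alpha_rL_r$. A trial adds at most one edge for each $r$, so its whole contribution is at most $(2/T)L_\alpha$. The matrix Chernoff bound, with one summand per trial, gives with high probability
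$$(1-\delta)L_\alpha\preceq L_H\preceq(1+\delta)L_\alpha .$$

**Output.** Apply Proposition 2 to $H$ and return $\tilde L=L_{H'}/(1+\delta)^2$. This matrix has $O(n\log n/\epsilon^2)$ nonzeros. It satisfies $\tilde L\preceq L_\alpha\preceq(1+\epsilon)\tilde L$, because
$$\Bigl(\frac{1-\delta}{1+\delta}\Bigr)^2\ge1-4\delta\ge\frac1{1+\epsilon}.$$
Since $\tilde L_{uu}\le(L_\alpha)_{uu}\le D_u$, the matrix $\tilde A=D-\tilde L$ is a nonnegative adjacency matrix with degrees $D$.

**Time.** There are at most $2mdT$ trials. Each takes time $O(d\log n)$, if we choose steps by binary search in precomputed prefix sums and keep $\ell$ as a running sum. The graph $H$ has at most $M=2md^2T$ edges, and $M\ge n$. Both stages therefore take time $O(M\log n)=O(d^2m\log^2n/\epsilon^2)$. ∎

**Remark** (Eulerian digraphs). Let $A$ be nonnegative but not necessarily symmetric, with row $u$ and column $u$ both summing to $D_u$. Then (1) holds for the symmetric part of $L_r$. In the proof of Lemma 3, use $D^{-1}A^\top$ in place of $P$. In each trial, run the walk from $a$ along reversed arcs. Nothing else changes, so Theorem 1 holds for $(L_\alpha+L_\alpha^\top)/2$.

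The comparison with $L_1$ and $L_2$ used in [1, 5] fails in this setting. On a directed cycle whose length is divisible by $3$, the three-step graph has three components, while the one-step and two-step graphs have at most two.

## Appendix. The running time of ordinary sparsification

We prove Proposition 2. For an edge $e$ of weight $w_e$, let $R_F(e)\in[0,\infty]$ be the effective resistance between its endpoints in a graph $F$, and put $\sigma_F(e)=w_eR_F(e)$. We use textbook facts on electrical networks. One is Foster's theorem, by which $\sum_{e\in F}\sigma_F(e)$ is at most the number of vertices.

We also use the Spielman–Srivastava estimator [3], run with the Laplacian solver of [12].

**Resistance sketch** ([11, Proposition 12 and the proof of Lemma 13]). *Given a connected graph with $n$ vertices, $k$ edges and polynomially bounded weights, one can build in expected time $k(\log\log n)^{O(1)}$ a table that returns an estimate $\rho(u,v)$ for any pair in constant time. For each fixed pair, $R(u,v)\le\rho(u,v)\le c_0R(u,v)$ with probability at least $0.9$, where $c_0$ is an absolute constant.*

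The table consists of a constant number of the constant-dimensional projections whose median is taken in [11]. For a disconnected graph, join the components by bridges and answer $\infty$ between different components. We need only the weaker time bound $O((n+k)\log n)$.

Let $T=\lceil C\delta^{-2}\log n\rceil$. Delete the loops of $H$ and merge its parallel edges. If at most $Tn$ edges remain, return $H$. We may thus assume that $H$ has $M$ edges, with $Tn\le M\le n^2$. It suffices to find probabilities $p_e$ with
$$p_e\ge\min(1,T\sigma_H(e)),\qquad\sum_ep_e=O(Tn). \tag{3}$$
Indeed, keep each edge independently with probability $p_e$, and give it weight $w_e/p_e$. An edge with $p_e<1$ contributes at most $L_H/T$. An edge with $p_e=1$ splits into $T$ deterministic summands with the same bound. The matrix and scalar Chernoff bounds then give the approximation and the edge count.

**Step 1: reduce to bounded weights.** This is the usual contraction argument (cf. [2]). Sort the edges by decreasing weight. Cut the list greedily into maximal runs $E_1,E_2,\dots$, each with weight ratio at most $n^2$. Every edge of $E_{\le j-2}$ is then at least $n^2$ times as heavy as every edge of $E_j$.

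Form $K_j$ from $(V,E_j)$ by contracting the components of $(V,E_{\le j-2})$ and deleting loops and isolated vertices. Let $K$ be the disjoint union of the $K_j$, each rescaled to have weights in $[1,n^2]$. Rescaling does not change $\sigma$. Sorting and union–find build $K$ in time $O(M\log n)$.

Let $n_j$ be the number of components of $(V,E_{\le j})$. A spanning forest of $K_j$ has at most $n_{j-2}-n_j$ edges, and these numbers sum to at most $2n$. So $K$ has at most $4n$ vertices, and we pad it with isolated vertices to exactly $4n$.

For $e\in E_j$, take the unit electrical flow between its endpoints in $K_j$. This flow is acyclic, so at most one unit passes through each vertex. Lift it to $H$ along spanning trees of the contracted components. The lift uses fewer than $n$ additional edges, each carrying at most one unit and having weight at least $n^2w_e$. Thomson's principle gives
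$$\sigma_H(e)\le\sigma_K(e)+1/n, \tag{4}$$
where $\sigma_K(e)=0$ if $e$ became a loop.

**Step 2: estimate resistances in subsamples.** We combine the uniform sampling argument of [13] with a vote over subsamples, as in [14]. Weights now refer to $K$. Let $F$ contain each edge of $K$ independently with probability $1/T$, with unchanged weight. For $e\in K$, put
$$t_e=\min(1,T\sigma_K(e)),\qquad X_e=\min(1,\sigma_F(e)).$$
We claim that
$$\Pr[X_e<t_e/10]\le0.1,\qquad\sum_{e\in K}\mathbb EX_e\le8Tn. \tag{5}$$

For the first bound, take a potential $x$ with difference $1$ across $e$ and $x^\top L_Kx=1/R_K(e)$. Dirichlet's principle gives $1/R_F(e)\le x^\top L_Fx$. The right side has mean $1/(TR_K(e))$, so Markov's inequality gives the bound.

For the second, let $y=\sigma_{F\setminus e}(e)\ge\sigma_F(e)$. The parallel law gives $\sigma_{F\cup e}(e)=y/(1+y)\ge X_e/2$, where the fraction is $1$ if $y=\infty$. The graph $F\cup e$ is distributed as $F$ conditioned on containing $e$. Hence
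$$\mathbb EX_e\le2T\,\mathbb E\bigl[\mathbf 1_{e\in F}\,\sigma_F(e)\bigr].$$
Summing over $e$ and applying Foster's theorem proves (5).

In one round, we draw $F$, build its resistance sketch, and record $\min(1,w_e\rho(e))$ for every $e\in K$. The expected time is $O(M+(n+M/T)\log n)=O(M)$. If a round exceeds ten times this bound, we stop it and record zeros.

Fix $e$. Each of the following four events has probability at most $0.1$: the round is stopped; the sketch errs on $e$; $X_e<t_e/10$; and $X_e>10\,\mathbb EX_e$. So with probability at least $0.6$ the recorded value lies in
$$[\,t_e/10,\ 10c_0\,\mathbb EX_e\,].$$
Run $\Theta(\log n)$ independent rounds, and let $q_e$ be the median of the values recorded for $e$. With high probability every $q_e$ lies in its interval. Put $q_e=0$ for the edges that became loops. By (4), (5) and $M\le n^2$, the probabilities
$$p_e=\min(1,\;10q_e+T/n)$$
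satisfy (3). The total time is $O(M\log n)$. ∎
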